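\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Entropy stability for harmonic map flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Colding--Minicozzi and Zhang, Boling--Kelleher--Streets
related entropy stability and $\FF$-stability for solitons of harmonic map flow.
We give a short, self-contained proof of their equivalence theorem. Both
implications come from a second order expansion of the entropy itself. The
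argument includes the case of vanishing second variation.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of Colding and Minicozzi \cite{CM} is a supremum of Gaussian
integrals over all centers and scales. A singularity model for mean curvature
flow is regarded as unstable if a small perturbation lowers this supremum. To
make the condition checkable, they compare it with a linear one,
$\FF$-instability, and prove that a self-shrinker which is $\FF$-unstable and
does not split off a line has a compactly supported perturbation of smaller
entropy \cite[Theorem 0.15]{CM}. Their method has since been adapted to singular
shrinkers \cite{Zhu}, to Yang--Mills flow \cite{CZ,KS}, and to semilinear heat
equations \cite{GL,WWW}.

For harmonic map flow the corresponding notions are due to Zhang \cite{Zhang},
and the comparison is the main theorem of Boling, Kelleher and Streets
\cite{BKS}. Our purpose is to give a simpler proof of it. The terminology is
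recalled in \S\ref{ss:notation}.

\begin{thm}[{\cite[Theorem 1.1]{BKS}}]\label{thm:main}
Let $f:\R^m\to N$ be a non-cylindrical soliton whose energy density grows
polynomially. The following are equivalent.
\begin{enumerate}
\item $f$ is $\FF$-unstable.
\item Some compactly supported variation $f_s$ of $f$ satisfies
$\lambda(f_s)<\lambda(f)$ for every $s\neq0$.
\end{enumerate}
\end{thm}

We deduce this from a second variation formula for $\lambda$. Below, $Q(X)$ is
the second variation of $\FF$ in the direction $X$, maximized over variations of
the basepoint (see \eqref{eq:Q}), and $\|\cdot\|_1$ is the Gaussian $H^1$ norm.

\begin{thm}\label{thm:exp}
Let $f$ be as in Theorem \ref{thm:main} and let $K\subset\R^m$ be a closed ball.
For smooth sections $X$ of $f^*TN$ supported in $K$,
\[
\lambda(\exp_fX)=\lambda(f)+\tfrac12Q(X)+o\big(\|X\|_1^2\big)
\qquad\text{as }\|X\|_{C^1}\to0 .
\]
\end{thm}

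The proof in \cite{BKS}, like its model in \cite{CM}, has two long parts. One
computes the general second variation of $\FF$ and reduces it by a list of
weighted integral identities. The other is a five-step analysis of the space of
basepoints, with separate arguments for bounded regions, distant centers, large
scales and small scales. We replace the first part by a single formula for the
gradient of $\FF$ in the basepoint (Lemma \ref{lem:grad}), from which the Hessian
can be read off. We replace the case analysis by the one-line estimate
\eqref{eq:uniform}, which holds at all basepoints at once.

For the implication $(2)\Rightarrow(1)$, the argument in \cite{BKS} passes from
a nonnegative second derivative to an inequality for small $s$. This step needs
justification when the second derivative is zero. We supply it by showing that
$\FF$-stability makes $Q$ strictly positive on sections supported in a fixed
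ball.

Several ingredients are borrowed, although we prove them again. The parabolic
curves in Corollary \ref{cor:max} are those of \cite[Lemma 7.10]{CM}, used for
maps in \cite{BKS}. Lemma \ref{lem:grad} is a form of the stress-energy identity
underlying Struwe's monotonicity formula \cite{Struwe}; compare the integral
identities of \cite{Zhang,BKS}. The eigenfields in Lemma \ref{lem:eigen} are due
to Zhang. For a closed shrinker, localizing the maximizing basepoint and then
expanding is the approach of \cite{ELS}. Lemma \ref{lem:uc} is an easy case of
Aronszajn's theorem \cite{Aronszajn}, proved by Carleman's method, and its use to
obtain strict positivity on subdomains goes back to Smale's index theorem
\cite{Smale}. Beyond calculus, we use without proof only Rellich's compactness
theorem and interior elliptic regularity.

The paper is organized as follows. In \S\ref{s:F} we fix notation and study the
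dependence of $\FF$ on the basepoint. Theorems \ref{thm:exp} and \ref{thm:main}
are proved in \S\ref{s:stab}. In \S\ref{s:rigid} we note that the formula for
$Q$ also sharpens the eigenvalue and entropy bounds of \cite{BKS}.

\section{The \texorpdfstring{$\FF$}{F}-functional and its basepoint}\label{s:F}

This section recalls the definitions and derives the identities for solitons
that we need.

\subsection{Background and notation}\label{ss:notation}

Let $N$ be a Riemannian manifold, with curvature
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. All maps and sections are smooth
unless we say otherwise, and repeated indices are summed. For $u:\R^m\to N$
write $Tu$ for the differential, $u_\alpha=\partial_\alpha u$,
$\varphi\hook Tu=\varphi^\alpha u_\alpha$, $e(u)=\frac12|Tu|^2$ and
$\tau(u)=\nabla_\alpha u_\alpha$. A map $f$ is a \emph{soliton} if
$\tau:=\tau(f)$ satisfies
\[
\tau=\tfrac x2\hook Tf .
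\]
It is \emph{cylindrical} if $y\hook Tf\equiv0$ for some constant vector
$y\ne0$, and its energy density \emph{grows polynomially} if $|Tf|$ is bounded
by a polynomial in $|x|$. A \emph{compactly supported variation} of $f$ is a
smooth family $f_s$, $|s|<s_0$, with $f_0=f$ and with $f_s=f$ outside a fixed
compact set.

We record a basepoint, with center $y$ and scale $t=1+h$, as
$p=(y,h)\in P:=\R^m\times(-1,\infty)$. Thus the standard basepoint is $p=0$. Set
\[
G_p=(4\pi t)^{-m/2}e^{-|x-y|^2/4t},\qquad
\FF_p(u)=t\int e(u)\,G_p,\qquad \lambda(u)=\sup_{p\in P}\FF_p(u),
\]
where integrals are over $\R^m$ with Lebesgue measure.

\emph{Throughout \S\ref{s:F} and \S\ref{s:stab}, $f$ is as in Theorem
\ref{thm:main}.} For sections of $f^*TN$ put $(X,W)=\int\ip{X,W}G_0$, with norm
$\|\cdot\|$, and let $\|X\|_1^2=\|X\|^2+\|\nabla X\|^2$ and
$\|X\|_{C^1}=\sup(|X|+|\nabla X|)$. The Jacobi operator
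\[
LX=-\Delta X+\nabla_{x/2}X-R(X,f_\alpha)f_\alpha
\]
is formally self-adjoint for this inner product. For compactly supported $X$,
\begin{equation}\label{eq:index}
(X,LX)=\int I(X)\,G_0,\qquad
I(X):=|\nabla X|^2-\ip{R(X,f_\alpha)f_\alpha,X}.
\end{equation}
Finally, for $p=(y,h)\in\R^{m+1}$ let
\[
Y_p=\tfrac12(hx+y)\hook Tf=h\tau+\tfrac12\,y\hook Tf,\qquad
B(p)=h^2\|\tau\|^2+\tfrac12\|y\hook Tf\|^2 .
\]

\begin{defn}[\cite{Zhang}, {\cite[Definition 4.2]{BKS}}]
Let $W^{2,2}_f$ be the space of sections $X$ with $\|X\|_1+\|LX\|<\infty$, and
let
\[
\FF''(p,X)=(X,LX)-2(X,Y_p)-B(p).
\]
The soliton $f$ is \emph{$\FF$-stable} if for each $X\in W^{2,2}_f$ there is
$p\in\R^{m+1}$ with $\FF''(p,X)\geq0$. Otherwise it is \emph{$\FF$-unstable}.
\end{defn}

\subsection{Variation identities}

Since $\nabla G_p=-\frac{x-y}{2t}G_p$, the soliton equation can be written, for
any $p\in P$, as
\begin{equation}\label{eq:div}
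t\,\nabla_\alpha(G_pf_\alpha)=G_pY_p .
\end{equation}
By polynomial growth, $p\mapsto\FF_p(f)$ is smooth and may be differentiated
under the integral sign.

\begin{lemma}\label{lem:grad}
Let $D$ denote differentiation in $p$ in the direction $(v,k)\in\R^m\times\R$.
Then
\begin{equation}\label{eq:grad}
D\FF_p(f)=-\int\ip{\varphi\hook Tf,Y_p}G_p,
\qquad\text{where }\varphi=v+\tfrac{k}{2t}(x-y).
\end{equation}
\end{lemma}

\begin{proof}
Write $e=e(f)$. Direct differentiation, with $\nabla_\alpha f_\beta=\nabla_\beta
f_\alpha$, gives
\[
D(tG_p)=kG_p-t\dv(G_p\varphi),\qquad
\ip{\nabla_\alpha(\varphi\hook Tf),f_\alpha}=\varphi(e)+\tfrac kt\,e .
\]
Together with \eqref{eq:div}, these show that the vector field
$J=tG_p\big(e\varphi-\ip{\varphi\hook Tf,f_\alpha}\partial_\alpha\big)$
satisfies
\[
\dv J=-e\,D(tG_p)-\ip{\varphi\hook Tf,Y_p}G_p .
\]
Both $J$ and $\dv J$ are bounded by a polynomial times $G_p$. Hence
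$\int\dv J=0$, which is \eqref{eq:grad}.
\end{proof}

\begin{cor}\label{cor:max}
The following hold.
\begin{enumerate}
\item[(a)] $m\geq3$.
\item[(b)] $(\tau,y\hook Tf)=0$ for all $y\in\R^m$, the form $B$ is positive
definite, and
\[
\FF_p(f)=\FF_0(f)-\tfrac12B(p)+O(|p|^3)\qquad\text{as }p\to0 .
\]
\item[(c)] $\lambda(f)=\FF_0(f)$, and
$\sup_{p\in P,\,|p|\geq r}\FF_p(f)<\lambda(f)$ whenever $0<r<1$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Since $Y_0=0$, the point $p=0$ is critical. In particular
\[
0=\partial_h\FF_p(f)\big|_{p=0}
=\int\Big(\frac{2-m}{2}+\frac{|x|^2}{4}\Big)e(f)\,G_0 .
\]
As $f$ is not constant, $m>2$.

(b) Because $Y_p$ is linear in $p$, \eqref{eq:grad} shows that the Hessian at
$p=0$ is
\[
H\big((v,k),(y,h)\big)
=-\big(k\tau+v\hook Tf,\ h\tau+\tfrac12\,y\hook Tf\big).
\]
Its symmetry gives $(y\hook Tf,\tau)=\frac12(\tau,y\hook Tf)$, so this product
vanishes and $H(p,p)=-B(p)$. If $\tau\equiv0$, then $f$ would be constant on
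rays from the origin, hence constant. So $\tau\not\equiv0$, and $B$ is positive
definite because $f$ is non-cylindrical.

(c) Fix $(y,h)\in P\setminus\{0\}$ and let $p(\rho)=(\rho y,\rho^2h)\in P$ for
$0\le\rho\le1$, so that $t=1+\rho^2h$. The vector field in Lemma \ref{lem:grad}
corresponding to $p'(\rho)$ is $\varphi=(\rho hx+y)/t$. Thus for $\rho>0$,
\begin{equation}\label{eq:mono}
\frac{d}{d\rho}\FF_{p(\rho)}(f)
=-\frac{2}{\rho t}\int|Y_{p(\rho)}|^2G_{p(\rho)} .
\end{equation}
This is negative, since $\|Y_p\|^2\geq\frac12B(p)$ by (b). Therefore $0$ is the
unique maximum point. If $|(y,h)|\geq r$, the curve meets the sphere
$\{|p|=r\}$. So the supremum over $\{|p|\geq r\}$ is the maximum over this
compact sphere, and is less than $\FF_0(f)$.
\end{proof}

\begin{lemma}\label{lem:eigen}
One has $L\tau=-\tau$ and $L(y\hook Tf)=-\frac12\,y\hook Tf$ for all $y\in\R^m$.
\end{lemma}

\begin{proof}
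The map $u(x)=f(ax+b)$ satisfies
$\tau(u)-\frac x2\hook Tu=\frac12\big((a^2-1)x+ab\big)\hook Tu$. The
linearization of the left side at $f$ is $-L$. Differentiate in $a$ and in $b$
at $(a,b)=(1,0)$.
\end{proof}

\section{Equivalence of the two notions of stability}\label{s:stab}

In this section we expand the entropy, determine the sign of the quadratic
term, and deduce Theorem \ref{thm:main}.

Let $\Pi_1$ and $\Pi_2$ be the orthogonal projections onto $\R\tau$ and
$\{y\hook Tf:y\in\R^m\}$. Define $p_X=(y,h)$ by $h\tau=-\Pi_1X$ and
$y\hook Tf=-\Pi_2X$, so that $|p_X|\leq C\|X\|$. Completing the square gives
\begin{equation}\label{eq:Q}
\FF''(p,X)=Q(X)-B(p-p_X),\qquad
Q(X):=(X,LX)+\|\Pi_1X\|^2+\tfrac12\|\Pi_2X\|^2 .
\end{equation}
Hence $Q(X)=\max_p\FF''(p,X)$, and $f$ is $\FF$-stable exactly when $Q\geq0$ on
$W^{2,2}_f$.

\subsection{Second variation of the entropy}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
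Write $f_X=\exp_fX$, with $X$ supported in $K$ and $\|X\|_{C^1}$ small.
Constants depend only on $f$ and $K$.

By the chain rule, $e(f_X)(x)$ is a smooth function of $(x,X(x),\nabla X(x))$.
Its Taylor coefficients in the last two variables can be read off from the
family $u=f_{sX}$. Since $\nabla_s\partial_su=0$, at $s=0$ we have
$\partial_se(u)=\ip{\nabla_\alpha X,f_\alpha}$ and $\partial_s^2e(u)=I(X)$.
Thus, uniformly on $K$,
\begin{equation}\label{eq:density}
e(f_X)-e(f)=\ip{\nabla_\alpha X,f_\alpha}+\tfrac12I(X)
+O\big(|X|^3+|\nabla X|^3\big),
\end{equation}
and the left side vanishes outside $K$. Since $m\geq2$, we have
$t\int_KG_p\leq\min\{t,\ t^{1-m/2}|K|\}\leq1+|K|$. Consequently
\begin{equation}\label{eq:uniform}
\sup_{p\in P}\big|\FF_p(f_X)-\FF_p(f)\big|\leq C\|X\|_{C^1}.
\end{equation}

Now let $|p|\leq r$ and $\|X\|_{C^1}\leq r$, with $r$ small. Integrate
\eqref{eq:density} against $tG_p$. By \eqref{eq:div}, the linear term gives
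$-\int\ip{X,Y_p}G_p$. On $K$ both $G_p$ and $tG_p$ equal $(1+O(r))G_0$, and
$Y_p=O(|p|)$. Using \eqref{eq:index} we obtain
\[
\FF_p(f_X)-\FF_p(f)=-(X,Y_p)+\tfrac12(X,LX)
+O\big(r(|p|^2+\|X\|_1^2)\big).
\]
Add the expansion of $\FF_p(f)$ from Corollary \ref{cor:max}. The quadratic
terms sum to $\frac12\FF''(p,X)$. Also $|p|^2\leq C\big(B(p-p_X)+\|X\|^2\big)$.
So by \eqref{eq:Q}, given $\epsilon\in(0,\frac12)$ we can fix $r$ so small that
\begin{equation}\label{eq:local}
\Big|\FF_p(f_X)-\lambda(f)-\tfrac12Q(X)+\tfrac12B(p-p_X)\Big|
\leq\epsilon\big(B(p-p_X)+\|X\|_1^2\big).
\end{equation}

For $\|X\|_{C^1}$ small enough we have $|p_X|\leq r$. Moreover
\eqref{eq:uniform} and Corollary \ref{cor:max}(c) give
$\sup_{|p|\geq r}\FF_p(f_X)<\FF_0(f_X)$, so $\lambda(f_X)$ is the supremum over
$|p|\leq r$. Applying \eqref{eq:local} to all such $p$ for the upper bound, and
to $p=p_X$ for the lower bound, we find
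\[
\big|\lambda(f_X)-\lambda(f)-\tfrac12Q(X)\big|\leq\epsilon\|X\|_1^2 .\qedhere
\]
\end{proof}

\subsection{The sign of the second variation}

To handle the stable case we need to know that $L$ has no compactly supported
eigenfields.

\begin{lemma}\label{lem:uc}
If $X$ has compact support and $LX=\mu X$ for some $\mu\in\R$, then $X=0$.
\end{lemma}

\begin{proof}
In a trivialization of $f^*TN$, the section $X$ is a compactly supported
vector-valued function $u$ with $|\Delta u|\leq C(|u|+|\partial u|)$, where the
derivatives are now Euclidean. Move the origin so that $|x|\geq1$ on the support
of $u$. For $k\geq1$ put $w=e^{k|x|^2/2}u$. Then
$e^{k|x|^2/2}\partial u=\partial w-kxw$ and $e^{k|x|^2/2}\Delta u=Sw+Aw$, where
\[
S=\Delta+k^2|x|^2,\qquad A=-k(2x\cdot\partial+m).
\]
In unweighted $L^2$ the operator $S$ is symmetric and $A$ is antisymmetric, and
$[S,A]=4k(-\Delta+k^2|x|^2)$. With $E=\int(|\partial w|^2+k^2|x|^2|w|^2)$ it
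follows that
\[
4kE=2\int Sw\cdot Aw\leq\int|Sw+Aw|^2\leq C'E,
\]
where $C'$ is independent of $k$. For large $k$ this forces $w=0$.
\end{proof}

\begin{lemma}\label{lem:sign}
\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is $\FF$-unstable, then $Q(X)<0$ for some compactly supported
$X$.
\item[(b)] If $f$ is $\FF$-stable, then for each closed ball $K$ there is $c>0$
such that $Q(X)\geq c\|X\|_1^2$ for all $X$ supported in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $X\in W^{2,2}_f$ with $Q(X)<0$. Let $\eta_j(x)=\eta(x/j)$, where $\eta$
is a cutoff function equal to $1$ near $0$. Integration by parts gives
\[
(\eta_jX,L(\eta_jX))=\int\big(\eta_j^2\ip{X,LX}+|\nabla\eta_j|^2|X|^2\big)G_0
\longrightarrow(X,LX).
\]
Since also $\|\eta_jX-X\|\to0$, we have $Q(\eta_jX)\to Q(X)<0$.

(b) If not, there are $X_j$ supported in $K$ with $\|X_j\|_1=1$ and
$Q(X_j)\to0$. By Rellich's theorem a subsequence converges in $L^2$ to an $L^2$
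section $X$ supported in $K$. By \eqref{eq:index},
$Q(X_j)\geq1-C\|X_j\|^2$, so $X\neq0$. For any compactly supported $W$, the
Cauchy--Schwarz inequality for the nonnegative form $Q$ gives
\[
\big(X_j,\ LW+\Pi_1W+\tfrac12\Pi_2W\big)^2\leq Q(X_j)\,Q(W)\longrightarrow0 .
\]
Hence $LX=-\Pi_1X-\frac12\Pi_2X$ in the sense of distributions on all of $\R^m$.
The right side is smooth, so $X$ is smooth by elliptic regularity. Lemma
\ref{lem:eigen} now gives
\[
(L+1)(L+\tfrac12)LX=0 .
\]
Each factor preserves compact support, so three applications of Lemma
\ref{lem:uc} yield $X=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f$ is $\FF$-unstable, take $X$ from Lemma \ref{lem:sign}(a) and set
$f_s=\exp_f(sX)$. By Theorem \ref{thm:exp},
\[
\lambda(f_s)=\lambda(f)+\tfrac12s^2Q(X)+o(s^2).
\]
So (2) holds once $s$ is restricted to a small interval about $0$.

If $f$ is $\FF$-stable, let $f_s$ be any compactly supported variation. For
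small $s$ we can write $f_s=\exp_fX_s$, where $X_s$ is supported in a fixed ball
and $\|X_s\|_{C^1}\to0$ as $s\to0$. By Theorem \ref{thm:exp} and Lemma
\ref{lem:sign}(b),
\[
\lambda(f_s)\geq\lambda(f)+\tfrac c4\|X_s\|_1^2\geq\lambda(f)
\]
for all small $s$. So (2) fails.
\end{proof}

\section{Bounds for stable solitons}\label{s:rigid}

We close with a by-product of \eqref{eq:Q}, which is not needed above. Theorems
1.2 and 1.3 of \cite{BKS} give the following bounds with the constants
$-\frac32$ and $\frac{3n}{4(n-2)}$. The test fields in the second part are the
ones used there.

\begin{cor}
Let $f:\R^m\to N$ be an $\FF$-stable soliton, possibly cylindrical, whose energy
density grows polynomially. Then $(X,LX)\geq-\|X\|^2$ for all compactly
supported $X$. If $N$ is the unit sphere $S^n$ with $n\geq3$, then
$\lambda(f)\leq\frac{n}{2(n-2)}$.
\end{cor}

\begin{proof}
The orthogonality $(\tau,y\hook Tf)=0$, the identity $Q=\max_p\FF''$, and the
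equality $\lambda(f)=\FF_0(f)$ given by \eqref{eq:mono} do not require $f$ to be
non-cylindrical. By Bessel's inequality, $0\leq Q(X)\leq(X,LX)+\|X\|^2$.

For $N=S^n\subset\R^{n+1}$ let $W_i=e_i-f^if$, where $e_0,\dots,e_n$ is the
standard basis. Then $\nabla_\alpha W_i=-f^if_\alpha$, so
\[
\sum_i|W_i|^2=n,\qquad \sum_iI(W_i)=|Tf|^2-(n-1)|Tf|^2 .
\]
Apply the first inequality to $\eta_jW_i$, sum over $i$, and let $j\to\infty$.
This gives $2(n-2)\lambda(f)=(n-2)\int|Tf|^2G_0\leq n$.
\end{proof}

\end{document}
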